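\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathbf{\Lambda}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sc}{\mathbb{S}^1}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\QS}{QS}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\title{On the singular values of the welding Grunsky operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
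\maketitle

\begin{abstract}
Fan, Viklund and Wang attached a Grunsky matrix $\OO_\vp$ to a circle homeomorphism $\vp$. For quasisymmetric $\vp$ and $p>1$, they showed that $\OO_\vp$ is in the Schatten class $S_p$ exactly when $\log|\vp'|$ is in the Besov space $B_p$. We remove both restrictions: $\OO_\vp$ is bounded only if $\vp$ is quasisymmetric, as they expected, and the Besov characterization holds for all $0<p<\infty$.

More generally, we determine when $\OO_\vp$ belongs to an arbitrary symmetric quasi-Banach ideal. This follows from a two-sided estimate comparing the singular values of $\OO_\vp$, the local polynomial approximation numbers of $\vp$, and the dilatation of a quasiconformal extension. As an application, the Neumann--Poincar\'e eigenvalues of a $C^{k,\alpha}$ Jordan curve are $O(n^{-(k-1+\alpha)})$, and this order is attained when $0<\alpha<1$.
\end{abstract}

\tableofcontents

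\section{Introduction}

\subsection{Background}
The Grunsky operator of a Jordan curve $\gamma\subset\C$ measures how far $\gamma$ is from being a circle. Let $f$ and $g$ be conformal maps from the unit disk $\D$ and its exterior $\D^*$ onto the inside and the outside of $\gamma$. The operator is built from the Taylor coefficients of $\log\frac{f(z)-f(w)}{z-w}$. When it is compact, its singular values $\delta_1\ge\delta_2\ge\cdots$ are the reciprocals of the positive Fredholm eigenvalues of $\gamma$ \cite{Sch,TT}. For a $C^{1,\alpha}$ curve, this means that the nontrivial eigenvalues of the Neumann--Poincar\'e operator are $\pm\delta_n/2$. The Loewner energy of $\gamma$ is $I^L=-12\sum_n\log(1-\delta_n^2)$, and the curves for which it is finite form the Weil--Petersson class \cite{TT,Wan}.

Fan, Viklund and Wang \cite{FVW} showed how to read these quantities off the welding homeomorphism $\vp=g^{-1}\circ f|_{\Sc}$. Let $\vp$ be any orientation-preserving circle homeomorphism for which
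\[
L_\vp(s,t)=\log\left|\frac{\vp(e^{is})-\vp(e^{it})}{e^{is}-e^{it}}\right|
\]
is integrable on $[0,2\pi]^2$. Its \emph{welding Grunsky matrix} is
\[
\OO_\vp=(\lambda_{k,-\ell})_{k,\ell\ne0},\qquad
\lambda_{k,\ell}=\frac{\sqrt{|k\ell|}}{4\pi^2}\iint L_\vp(s,t)\,e^{-i(ks+\ell t)}\dd s\dd t .
\]
We write $M$ for the block with $k,\ell\ge1$. Suppose that $\vp$ belongs to the group $\QS$ of quasisymmetric homeomorphisms. Then $\OO_\vp$ is bounded, and the main characterization in \cite[Theorem~1.5]{FVW} has three parts: $\OO_\vp=0$ exactly for M\"obius $\vp$; $\OO_\vp$ is compact exactly for symmetric $\vp$; and for $p>1$, $\OO_\vp\in S_p$ exactly when $\vp$ is absolutely continuous with $\log|\vp'|\in B_p$.

The proof uses work of Hu and Shen \cite{HS}, of Wei and Matsuzaki \cite{WM}, and Jones' description of Grunsky operators in the normed Schatten classes \cite{Jon}. The Besov description of integrable Teichm\"uller spaces has been extended to the endpoint $p=1$, see \cite{Mat}. For a recent Hilbert--Schmidt theory on half-differentials, see \cite{MW}.

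This leaves several questions. The authors of \cite{FVW} expect $\OO_\vp$ to be unbounded for every $\vp\notin\QS$ for which it is defined. Next, the linearization of $\OO_\vp$ at the identity is of Hankel type, and the Schatten class theory of Hankel operators covers all $p>0$ \cite{Pel,Sem}. We know of no corresponding result for either Grunsky operator when $p<1$, or for general ideals. Finally, Fukushima, Kang and Miyanishi \cite{FKM} proved that $\delta_n=o(n^{-(k-1+\alpha)+\eps})$ for $C^{k,\alpha}$ curves and every $\eps>0$. They asked whether the exponent is optimal and whether the bound $O(n^{-(k-1+\alpha)})$ holds. We settle these questions, the last one for Jordan curves.

\subsection{Main results}
All circle homeomorphisms preserve orientation. A statement such as $\OO_\vp\in S_p$ includes the requirement $L_\vp\in L^1$.

\subsection*{Boundedness and Schatten classes}
Set $I^L(\vp)=\infty$ if $\vp$ is not Weil--Petersson, and let $M_n=(\lambda_{k,-\ell})_{1\le k,\ell\le n}$.

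\begin{thm}\label{thm:bounded}
Let $\vp$ be a circle homeomorphism with $L_\vp\in L^1$. Then
\[
\OO_\vp\text{ is bounded}\iff M\text{ is bounded}\iff\vp\in\QS .
\]
Whether or not these hold, $12\log\det(\Id-M_n)$ increases to $I^L(\vp)\in[0,\infty]$.
\end{thm}

\begin{thm}\label{thm:schatten}
Let $0<p<\infty$. For any circle homeomorphism $\vp$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\OO_\vp\in S_p$;
\item[(ii)] $\vp$ is absolutely continuous and $\log|\vp'|\in B_p$;
\item[(iii)] $\vp$ is the welding of a quasicircle for which $\log f'\in B_p$.
\end{enumerate}
If $p\le1$, they are also equivalent to:
\begin{enumerate}
\item[(iv)] $\vp$ is the welding of a Jordan curve with a $C^1$ parametrization whose derivative has no zeros and belongs to $B_p$.
\end{enumerate}
\end{thm}

The space $B_p=B^{1/p}_{p,p}$ is recalled in Section~\ref{sec:besov}. By \eqref{eq:delta} below, a quasicircle satisfies (i) exactly when $(\delta_n)\in\ell^p$. So the theorem also extends Jones' theorem to $p<1$.

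\subsection*{Two-sided estimates}
The quantitative statement is simplest on the line. Fix a M\"obius map $T$ of the upper half-plane $\HH$ onto $\D$. Given $\vp$, choose another such map $T'$ so that
\[
h=(T')^{-1}\circ\vp\circ T
\]
fixes $\infty$. Then $h$ is an increasing homeomorphism of $\R$. Quasiconformal extensions of $\vp$ to $\D$ correspond to those of $h$ to $\HH$, and we identify the two. Let $\mathcal P_j$ denote the polynomials of degree at most $j$, and let $cI$ denote the interval concentric with $I$ of length $c|I|$.

\begin{definition}
For a dyadic interval $I\subset\R$ and integers $j,m\ge1$, put
\[
b_j(I)=\frac1{|h(I)|}\min_{P\in\mathcal P_j}\sup_{3I}|h-P|,\qquad
\beta_m(I)=\max\{b_m(I),\,b_1(I)^m\}.
\]
The boxes $Q_I=I\times(|I|/8,|I|/4]$ tile $\HH$. For a quasiconformal extension with Beltrami coefficient $\mu$, put $\mu_I=\|\mu\|_{L^\infty(Q_I)}$.
\end{definition}

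The $b_j$ are normalized versions of the usual local approximation numbers, compare \cite{Dor}. The term $b_1^m$ detects critical points such as that of $x^3$. We write $s_n$ for singular values, and $x_1^*\ge x_2^*\ge\cdots$ for the decreasing rearrangement of a bounded family $x$.

\begin{thm}\label{thm:main}
Let $0<p<\infty$ and let $m>1/p$ be an integer. Suppose that $\vp$ has a $K$-quasiconformal extension. Then it has a quasiconformal extension, depending only on $h$ and $m$, such that for every $n\ge1$,
\begin{equation}\label{eq:main}
\sum_{j=1}^n s_j(\OO_\vp)^p\asymp\sum_{j=1}^n(\beta_j^*)^p\asymp\sum_{j=1}^n(\mu_j^*)^p .
\end{equation}
Here $\beta^*$ and $\mu^*$ are the rearrangements of $(\beta_m(I))_I$ and $(\mu_I)_I$, and the constants depend only on $K,p,m$.
\end{thm}

Taking $p=2$ and $m=1$ gives $I^L(\vp)\asymp\sum_Ib_1(I)^2$, with constants depending on $K$. Dyadic criteria of this kind for the Weil--Petersson class appear in \cite{Bis}.

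\subsection*{General ideals}
By a \emph{symmetric space} we mean a nonzero quasi-Banach space $E$ of bounded sequences such that $y\in E$ and $x^*\le y^*$ imply $x\in E$ and $\|x\|\le\|y\|$. Let $S_E$ be the ideal of operators whose singular values lie in $E$. The Boyd index $\iota(E)$, defined in Section~\ref{sec:rearr}, is always finite. It equals $1/p$ for the Lorentz spaces $\ell^{p,r}$, and $0$ for $c_0$ and $\ell^\infty$.

\begin{thm}\label{thm:ideal}
Let $E$ be a symmetric space and $m>\iota(E)$ an integer. For any circle homeomorphism $\vp$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\OO_\vp\in S_E$;
\item[(ii)] $(\beta_m(I))_I\in E$;
\item[(iii)] $\vp$ has a quasiconformal extension with $(\mu_I)_I\in E$.
\end{enumerate}
\end{thm}

\begin{corollary}\label{cor:holder}
Let $k\ge1$, $0<\alpha\le1$ and $q=k-1+\alpha$. Every regular $C^{k,\alpha}$ Jordan curve satisfies $\delta_n=O(n^{-q})$. If $\alpha<1$, there is such a curve with $\delta_n\asymp n^{-q}$.
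\end{corollary}

Theorem~\ref{thm:bounded} is proved in Section~\ref{sec:bounded}, Theorems~\ref{thm:main} and~\ref{thm:ideal} in Section~\ref{sec:sv}, and the other two results in Section~\ref{sec:smooth}.

\subsection{Discussion}
The main difficulty is the lower bound for the singular values in \eqref{eq:main}. When $p<1$, the diagonal entries of a matrix no longer bound its $S_p$ quasi-norm from below, and $\OO_\vp$ depends nonlinearly on $\vp$. We deal with both points by testing the operator only at \emph{peaks}, which are intervals where $\beta_m$ dominates a weighted supremum of its other values. At a peak, a compactness argument shows that the nonlinear terms cannot cancel the linear one. Comparing the trace and Hilbert--Schmidt norms of a test matrix then produces many large singular values, with no need for off-diagonal decay.

Testing on wavelet-like families is standard in the linear theory \cite{Sem,RS}. Our upper bound follows the pattern of Luecking's theorem on Toeplitz operators \cite{Lue}; see \cite{EE} for estimates by rearrangements in that setting.

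The ellipse $g(z)=z+c/z$, $0<c<1$, shows the limits of these statements. Here $\delta_n=c^n$. The map $h$ is real analytic and not a polynomial, so $\beta_m(I)\gtrsim|I|^m$ for all small $I$ inside some interval, and $\beta_n^*\gtrsim n^{-m}$. Hence the condition $m>1/p$ is sharp, and $s_n(\OO_\vp)$ and $\beta_n^*$ need not be comparable term by term. Moreover, $\vp$ has an extension with only finitely many nonzero $\mu_I$, although $\OO_\vp$ has infinite rank. So Theorem~\ref{thm:ideal} does not extend to all two-sided ideals. We do not treat ideals without a complete quasi-norm, such as the one describing exponential decay.

\section{Preliminaries}

\subsection{Quasisymmetric maps and $H^{1/2}$}
Let $\mathcal Hu$ be the harmonic extension of $u$. On $\dot H^{1/2}$, taken modulo constants, we use the norm
\begin{equation}\label{eq:norm}
\|u\|^2=\sum_k|k||\hat u_k|^2=\frac1{4\pi^2}\iint\frac{|u(z)-u(w)|^2}{|z-w|^2}|\mathrm dz||\mathrm dw|=\frac1{2\pi}\int|\nabla\mathcal Hu|^2 .
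\end{equation}
The last two expressions are M\"obius invariant. They define $\dot H^{1/2}(\R)$, in which $C_c^\infty(\R)$ is dense.

The following facts are standard \cite{BA,LV,AIM}. We have $\vp\in\QS$ if and only if $h$ has a quasiconformal extension, if and only if $|h(I)|\asymp|h(I')|$ for adjacent intervals of equal length. The maps $h$ that fix $0$ and $1$ and have a $K$-quasiconformal extension form a compact family under locally uniform convergence. They are uniformly $1/K$-H\"older on each bounded interval.

We use three further results of \cite{FVW}, all for quasisymmetric maps (Corollary~1.11, Theorem~1.6 and Proposition~1.7 there). First, with $\mathbf C_\vp u=u\circ\vp$, which is bounded and invertible on $\dot H^{1/2}$,
\begin{equation}\label{eq:comp}
\OO_{\vp\circ\psi}=\mathbf C_\psi\OO_\vp\mathbf C_\psi^*+\OO_\psi .
\end{equation}
Second, if $\OO_\vp$ is compact, its eigenvalues are $\delta_n/(1+\delta_n)$ and $-\delta_n/(1-\delta_n)$, with $\delta_1<1$. Thus
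\begin{equation}\label{eq:delta}
\delta_n\le s_n(\OO_\vp),\qquad s_{2n-1}(\OO_\vp)\le\delta_n/(1-\delta_1).
\end{equation}
Third, $\vp$ is Weil--Petersson exactly when $M\in S_1$, and then
\begin{equation}\label{eq:det}
I^L(\vp)=12\log\det(\Id-M).
\end{equation}

\subsection{Rearrangements and singular values}\label{sec:rearr}
For a bounded family $x$, let $x_n^*$ be the least $\lambda\ge0$ such that fewer than $n$ entries have modulus greater than $\lambda$. Put
\[
\Sigma_n^p(x)=\sum_{j\le n}(x_j^*)^p=\sup_{\#F\le n}\sum_{i\in F}|x_i|^p .
\]
For a bounded operator $A$, let $s_n(A)$ be the infimum of its norms on subspaces of codimension less than $n$, and put $\Sigma_n^p(A)=\sum_{j\le n}s_j(A)^p$. By the Hardy--Littlewood--P\'olya inequality, if $\Sigma_n^p(x)\le\Sigma_n^p(y)$ for all $n$, then the same is true for every larger exponent. For $p\le1$, the quantity $\|\cdot\|_{S_p}^p$ is subadditive \cite{McC}.

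The operator $(\mathbf Dx)_n=x_{\lceil n/2\rceil}$ is bounded on each symmetric space $E$, because $\mathbf Dx$ is a sum of two sequences with the same rearrangement as $x$. We set $\iota(E)=\lim_jj^{-1}\log_2\|\mathbf D^j\|$. The next lemma is the usual argument of Boyd.

\begin{lemma}\label{lem:boyd}
Let $1/p>\iota(E)$. If $y\in E$ and $\Sigma_n^p(x)\le C\,\Sigma_n^p(y)$ for all $n$, then $x\in E$.
\end{lemma}
\begin{proof}
We have
\[
(x_n^*)^p\le C\int_0^1(y^*_{\lceil nt\rceil})^p\dd t\le C\sum_{j\ge1}2^{-j}(\mathbf D^jy^*)_n^p .
\]
Choose $\iota(E)<a<1/p$. Then $x^*\lesssim\sup_j2^{-ja}\mathbf D^jy^*\le\sum_j2^{-ja}\mathbf D^jy^*$. The quasi-norms of the terms decay geometrically. By the Aoki--Rolewicz theorem, a power of some equivalent quasi-norm is subadditive, so the series converges in $E$.
\end{proof}

\subsection{Besov spaces}\label{sec:besov}
For $u\in L^1(\Sc)$, put $u_+(z)=\sum_{k\ge0}\hat u_kz^k$ and $u_-(z)=\sum_{k\ge1}\hat u_{-k}z^k$. A holomorphic function $F$ on $\D$ belongs to $B_p$ if
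\[
\int_\D|F^{(m)}(z)|^p(1-|z|)^{mp-2}\dd^2z<\infty
\]
for one, and then every, integer $m>1/p$. We say that $u\in B_p$ if $u_\pm\in B_p$.\footnote{This is the standard space, to which the results of \cite{Jon,WM} used in \cite{FVW} refer. The expression in Fourier coefficients displayed in \cite{FVW} describes it only for $p=2$.} If $p\le1$, then $u_\pm$ are continuous on $\overline\D$. By the theorem of Peller and Semmes, a bounded $u$ is in $B_p$ if and only if $[\Pi,u]\in S_p$. Here $\Pi$ is the Riesz projection on $L^2(\Sc)$ and $u$ acts by multiplication. See \cite[Chapter~6 and Appendix~2]{Pel}.

\begin{lemma}\label{lem:algebra}
Let $p\le1$. Then $B_p$ is an algebra containing $C^\infty(\Sc)$. If $u\in B_p$, then $e^u\in B_p$. If moreover $u$ has no zeros, then $\log|u|\in B_p$.
\end{lemma}
\begin{proof}
The Leibniz rule for commutators gives the algebra property and the bound
\[
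\|[\Pi,u^j]\|_{S_p}^p\le j\|u\|_\infty^{(j-1)p}\|[\Pi,u]\|_{S_p}^p .
\]
So we may apply to $u$ any power series with radius of convergence greater than $\|u\|_\infty$. If $u$ has no zeros, write $u=u_0(1+v)$ with $u_0$ smooth and zero-free and $\|v\|_\infty<1$. Then $\log|u|=\log|u_0|+\operatorname{Re}\log(1+v)\in B_p$.
\end{proof}

\section{Boundedness}\label{sec:bounded}

\subsection{The energy identity}
For quasisymmetric $\vp$, the following identity is proved in \cite{FVW} by approximating $\vp$. Regularizing the logarithmic kernel instead removes that hypothesis. A dot denotes differentiation with respect to the angle.

\begin{lemma}\label{lem:energy}
Suppose $L_\vp\in L^1$. Let $u$ be a trigonometric polynomial and put $x_k=i\sgn(k)\sqrt{|k|}\,\hat u_k$. Then $u\circ\vp^{-1}\in\dot H^{1/2}$ and
\[
2\langle\OO_\vp x,x\rangle=\|u\|^2-\|u\circ\vp^{-1}\|^2 .
\]
\end{lemma}
\begin{proof}
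The function $w=u\circ\vp^{-1}$ is continuous and of bounded variation, and
\[
\int\vp(e^{it})^{-k}\dot u(t)\dd t=\int e^{-ikt}\dd w=2\pi ik\hat w_k .
\]
For $0<r<1$ and $|\zeta|=1$ we have $-\log|1-r\zeta|=\sum_{k\ne0}r^{|k|}\zeta^k/(2|k|)$. Therefore
\[
-\frac1{2\pi^2}\iint\log\big|1-r\vp(e^{is})\overline{\vp(e^{it})}\big|\,\overline{\dot u(s)}\dot u(t)\dd s\dd t=\sum_kr^{|k|}|k||\hat w_k|^2 .
\]
Let $r\to1$. Monotone convergence applies on the right. Dominated convergence applies on the left, since $\sqrt r\,|1-\zeta|\le|1-r\zeta|\le2$ and $L_\vp\in L^1$. Subtracting the result from the same formula for the identity map gives
\[
\|u\|^2-\|w\|^2=\frac1{2\pi^2}\iint L_\vp(s,t)\overline{\dot u(s)}\dot u(t)\dd s\dd t=2\sum_{k,\ell}\lambda_{k,-\ell}\overline{x_k}x_\ell .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bounded}}
If $\vp\in\QS$, then $\OO_\vp$, and hence $M$, is bounded. Conversely, suppose that $M$ is bounded. Lemma~\ref{lem:energy} gives $\|u\circ\vp^{-1}\|\le C\|u\|$ for analytic polynomials. By complex conjugation and the triangle inequality, such a bound holds for all trigonometric polynomials. By Fej\'er approximation and Fatou's lemma, it holds for all continuous $u\in\dot H^{1/2}$.

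It is classical that this forces quasisymmetry \cite{BA,NS}, and we recall why. On the line, let $u$ equal $1$ on $[x,x+t]$, vanish outside $[x-t,x+2t]$, and be affine on the two remaining intervals. Then $\|u\|$ is an absolute constant, while by \eqref{eq:norm},
\[
2\pi^2\|u\circ h^{-1}\|^2\ge\int_{-\infty}^{h(x-t)}\!\int_{h(x)}^{h(x+t)}\frac{\mathrm db\dd a}{(b-a)^2}=\log\left(1+\frac{h(x+t)-h(x)}{h(x)-h(x-t)}\right).
\]
The mirror image of $u$ bounds the reciprocal ratio. So $\vp\in\QS$.

For the last claim, let $u$ be an analytic polynomial and $w=u\circ\vp^{-1}$. Then
\[
\|w\|^2\ge\sum_kk|\hat w_k|^2=\frac1{2\pi i}\int\bar w\dd w=\frac1{2\pi i}\int\bar u\dd u=\|u\|^2 .
\]
Hence $-M_n\ge0$. By interlacing, $\det(\Id-M_n)$ is nondecreasing, and it is at least $\operatorname{tr}(-M_n)$. If it stays bounded, then $M\in S_1$. In that case $\vp\in\QS$ by the first part, and so $\vp$ is Weil--Petersson. Conversely, for Weil--Petersson $\vp$ we have $M_n\to M$ in $S_1$, and \eqref{eq:det} identifies the limit.\qed

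\section{Singular values}\label{sec:sv}
Until Section~\ref{sec:proofs}, $h$ has a $K$-quasiconformal extension. By Lemma~\ref{lem:energy} and M\"obius invariance, $\OO_\vp$ is unitarily equivalent to the operator $A$ on $\dot H^{1/2}(\R)$ given by
\[
2\langle Au,v\rangle=\langle u,v\rangle-\langle u\circ h^{-1},v\circ h^{-1}\rangle .
\]
Write $\Delta h(x,y)=(h(x)-h(y))/(x-y)$. For real $u,v\in C_c^\infty(\R)$ with disjoint supports,
\begin{equation}\label{eq:kernel}
\langle Au,v\rangle=\frac1{4\pi^2}\iint\log\Delta h(x,y)\,u'(x)v'(y)\dd x\dd y .
\end{equation}
Indeed, polarizing \eqref{eq:norm} and integrating by parts gives
\[
-2\pi^2\langle u,v\rangle=\iint\frac{u(x)v(y)}{(x-y)^2}\dd x\dd y=\iint\log|x-y|\dd u(x)\dd v(y),
\]
and the same holds for $u\circ h^{-1}$ and $v\circ h^{-1}$.

\subsection{An extension of higher order}

\begin{lemma}\label{lem:ext}
For each $m\ge1$, the map $h$ has a $K'$-quasiconformal extension with $\mu_I\le C\beta_m(I)$ for all dyadic $I$. Here $K'=K'(K)$ and $C=C(m)$.
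\end{lemma}
\begin{proof}
Let $\rho_0(t)=\frac12+i\sgn t$ on $[-1,1]$. Choose $\rho_1\in C_c^\infty(-1,1)$ with $\int t^j\rho_1(t)\dd t=i^j$ for $0\le j\le m$. For a continuous function $F$, put
\[
\mathcal E_lF(x+iy)=\int_{-1}^1F(x+yt)\rho_l(t)\dd t,\qquad l=0,1 .
\]
Then $\mathcal E_0P=P$ for $P\in\mathcal P_1$, and $\mathcal E_1P=P$ for $P\in\mathcal P_m$. The map $\mathcal E_0h$ is the Beurling--Ahlfors extension \cite{BA}. It is a $C^1$ diffeomorphism of $\HH$ with dilatation bounded in terms of $K$. Let $\tilde Q_I$ be the interior of $2I\times[|I|/16,|I|/2]$. Since the kernels have bounded variation,
\begin{equation}\label{eq:E}
|\mathcal E_lF|+|I|\,|\nabla\mathcal E_lF|\le C\sup_{3I}|F|\quad\text{on }\tilde Q_I .
\end{equation}

Call $I$ \emph{good} if $b_1(I)\le\eps_0$, where $\eps_0=\eps_0(m)$ will be small. Let $\chi_I\in C_c^\infty(\tilde Q_I)$ be rescaled copies of one function, with $0\le\chi_I\le1$ and $\chi_I=1$ on $Q_I$. Put
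\[
\chi=1-\prod_{I\text{ good}}(1-\chi_I),\qquad\Phi=(1-\chi)\,\mathcal E_0h+\chi\,\mathcal E_1h .
\]
The $\tilde Q_I$ have bounded overlap, so $|\nabla\chi|\le C/y$ with $C$ independent of $\eps_0$.

Let $I$ be good, and let $P$ be the best affine approximation to $h$ on $3I$. Its slope is $(1+O(\eps_0))|h(I)|/|I|$. Applying \eqref{eq:E} to $h-P$ gives
\[
|\mathcal E_0h-P|+|\Phi-P|+|I|\,|\nabla(\Phi-P)|\le C\eps_0|h(I)|\quad\text{on }\tilde Q_I .
\]
For small $\eps_0$ it follows that $|\partial\Phi|\ge|h(I)|/(2|I|)\ge2|\bar\partial\Phi|$ on $\tilde Q_I$. It also follows that $\Phi$ takes values in $\HH$ there, within hyperbolic distance $1$ of $\mathcal E_0h$. Near any point outside these boxes, $\Phi=\mathcal E_0h$. Thus $\Phi:\HH\to\HH$ is a proper local diffeomorphism, hence a diffeomorphism. It has bounded dilatation and boundary values $h$.

If $I$ is good, then $\Phi=\mathcal E_1h$ on $Q_I$, and $\bar\partial\Phi=\bar\partial\mathcal E_1(h-P)$ for every $P\in\mathcal P_m$. So \eqref{eq:E} gives $\mu_I\le Cb_m(I)$. Otherwise $\mu_I\le1\le\eps_0^{-m}b_1(I)^m$.
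\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
Let $\Phi$ be any $K'$-quasiconformal extension of $h$, with Beltrami coefficient $\mu$. Then
\begin{equation}\label{eq:toeplitz}
\|Au\|\le C(K')\,\|\mu\nabla\mathcal Hu\|_{L^2(\HH)} .
\end{equation}
Moreover, $\Sigma_n^p(A)\le C(K',p)\,\Sigma_n^p((\mu_I)_I)$ for all $n\ge1$ and $p>0$.
\end{proposition}
\begin{proof}
The matrix $\sigma=\det(D\Phi)(D\Phi^tD\Phi)^{-1}$ has eigenvalues $\big(\frac{1+|\mu|}{1-|\mu|}\big)^{\pm1}$. Hence $|\sigma-\Id|\le(K'+1)|\mu|$. For $u,v\in C_c^\infty(\R)$, put $U=\mathcal Hu$ and $V=\mathcal H(v\circ h^{-1})\circ\Phi$. The Dirichlet pairing of two functions depends only on their boundary values when one of them is harmonic. Changing variables in the second integral, we therefore have
\[
\int\nabla U\cdot\nabla\bar V=2\pi\langle u,v\rangle,\qquad
\int\sigma\nabla U\cdot\nabla\bar V=2\pi\langle u\circ h^{-1},v\circ h^{-1}\rangle .
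\]
So $4\pi\langle Au,v\rangle=\int(\Id-\sigma)\nabla U\cdot\nabla\bar V$, which is Alessandrini's identity \cite{Ale}. Since $\|\nabla V\|_{L^2}\le C(K')\|v\|$, we obtain \eqref{eq:toeplitz}.

For the second claim we may assume $p\le1$, by Section~\ref{sec:rearr}. Put $R_Iu=\mathbf 1_{Q_I}\nabla\mathcal Hu$ and $R=\sum_I\mu_IR_I$. By \eqref{eq:toeplitz}, $s_j(A)\le Cs_j(R)$. By affine invariance, all the $R_I$ have the same singular values. These decay exponentially, as one sees by moving $Q_I$ to a relatively compact subset of $\D$ and truncating Taylor series.

Split $R=R'+R''$, where $R'$ collects the terms with $\mu_I>\mu_n^*$. There are fewer than $n$ of these, so $\|R'\|_{S_p}^p\le C\sum_{j\le n}(\mu_j^*)^p$. Also $\|R''\|\le\sqrt{2\pi}\,\mu_n^*$, because the boxes are disjoint. Now sum $s_j(R)^p\le s_j(R')^p+\|R''\|^p$ over $j\le n$.
\end{proof}

\subsection{Peaks}
Fix $p>0$ and $m>1/p$, and write $\beta=\beta_m$. Choose
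\[
\max\{m-1,1/p\}<N<m,\qquad\eta=\frac1{3K}.
\]
In this subsection and the next, constants depend only on $K,p,m,N$. Let $I\vee J$ be the smallest interval containing $I\cup J$, and set
\[
\omega(I,J)=\frac{|I|^N|J|^\eta}{|I\vee J|^{N+\eta}}\le1 .
\]
We have $|J|\,|I\vee I'|\le|J|\,(|I\vee J|+|J\vee I'|-|J|)\le|I\vee J|\,|J\vee I'|$. Hence
\begin{equation}\label{eq:submult}
\omega(I,J)\,\omega(J,I')\le\omega(I,I').
\end{equation}
Moreover,
\begin{equation}\label{eq:sum}
\sup_J\sum_I\omega(I,J)^p<\infty .
\end{equation}
Indeed, $Np>1$, and for $j\ge0$ the intervals of length $2^{-j}|J|$ contribute $O(2^{j(1-Np)})$, while those of length $2^j|J|$ contribute $O(2^{-j\eta p})$.

We call a dyadic interval $I$ a \emph{peak} if $\beta(I)>0$ and
\begin{equation}\label{eq:peak}
\omega(I,J)\beta(J)\le2\beta(I)\quad\text{for all dyadic }J .
\end{equation}
Put $\xi(I)=\beta(I)$ if $I$ is a peak, and $\xi(I)=0$ otherwise.

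\begin{lemma}\label{lem:peaks}
For all $n$, $\Sigma_n^p(\beta)\le C\,\Sigma_n^p(\xi)$.
\end{lemma}
\begin{proof}
The family $\beta$ is bounded, by quasisymmetry. Given $I$ with $\beta(I)>0$, choose $J$ for which $\omega(I,J)\beta(J)$ is at least half of its supremum over $J$. Then $J$ is a peak by \eqref{eq:submult}, and $\beta(I)\le2\omega(I,J)\xi(J)$. Consequently
\[
2^{-p}\beta(I)^p\le(\xi_n^*)^p+\sum_{J:\,\xi(J)>\xi_n^*}\omega(I,J)^p\xi(J)^p .
\]
Sum over any $n$ intervals $I$ and use \eqref{eq:sum}.
\end{proof}

To study one peak, we make affine changes of variable so that $I=[0,1)$, $h(0)=0$ and $h(1)=1$, and we call the peak \emph{normalized}. The rescaled dyadic grid agrees with the standard one on scales at most $1$.

\begin{lemma}\label{lem:small}
Let $I$ be a normalized peak with $\eps=\beta(I)\le1$, and put $\tau=\eps^{1/N}$. Write $h=P+\eps r$, where $P=\sum_{l\le m}c_lx^l$ is the best approximation to $h$ on $3I$ from $\mathcal P_m$. Then:
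\begin{enumerate}
\item[(a)] $|c_l|\le C\tau^{l-1}$ for $1\le l\le m$;
\item[(b)] $|r(x)|\le C(1+|x|)^{N+1}$ for $|x|\le1/(2\tau)$;
\item[(c)] on each dyadic $J\subset[-X,X]$ with $|J|\le1$, the function $r$ is uniformly within $C_X|J|^{1/K-\eta}$ of an element of $\mathcal P_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I_j$ be the ancestor of $I$ of length $2^j$. Then $[-2^j,2^j]\subset3I_j\subset[-2^{j+1},2^{j+1}]$. Let $j_*$ be the largest integer with $2^{j_*}\le1/\tau$. By \eqref{eq:peak}, $\beta(I_j)\le2(2^j\tau)^N$. Since $b_1\le\beta^{1/m}$, this gives $\sum_{j\le j_*}b_1(I_j)\le C$.

The quantity $|h(I_j)|-2|h(I_{j-1})|$ is, up to sign, a second difference of $h$. It is therefore at most $4b_1(I_j)|h(I_j)|\le Cb_1(I_j)|h(I_{j-1})|$. Multiplying the resulting inequalities gives $|h(I_j)|\le C2^j$ for $j\le j_*$.

Let $P_j$ be the best approximation to $h$ on $3I_j$ from $\mathcal P_m$, so that $P_0=P$. For $j\le j_*$ we now have
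\begin{equation}\label{eq:Pj}
|h|\le C2^j,\qquad|h-P_j|\le C\eps2^{j(N+1)}\quad\text{on }[-2^j,2^j].
\end{equation}
So the coefficient of $x^l$ in $P_j-P_{j-1}$ is $O(\eps2^{j(N+1-l)})$. As $N+1-l>0$ for $l\le m$, summation gives the same bound for $P_j-P$. Together with \eqref{eq:Pj}, this proves (b).

For $j=j_*$ that bound is $O(\tau^{l-1})$. Also $|P_{j_*}|\le C2^{j_*}$ on $[-2^{j_*},2^{j_*}]$, so the coefficient of $x^l$ in $P_{j_*}$ is $O(\tau^{l-1})$. This proves (a).

Finally, for $J$ as in (c), we have $b_m(J)\le C_X\eps|J|^{-\eta}$ by \eqref{eq:peak}, and $|h(J)|\le C_X|J|^{1/K}$ by H\"older continuity.
\end{proof}

For a function $u$ and an interval $I$ with left endpoint $x_I$, write $u_I(x)=u((x-x_I)/|I|)$.

\begin{lemma}\label{lem:test}
There is a finite set $\mathcal T$ of pairs of functions in $C_c^\infty(\R)$, depending only on $K,m,N$, with the following property. For every peak $I$, some $(u,v)\in\mathcal T$ satisfies
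\[
\|Au_I\|\le C\beta(I),\qquad|\langle Au_I,v_I\rangle|\ge\beta(I)/C .
\]
\end{lemma}
\begin{proof}
It suffices to consider normalized peaks. Call $(u,v)$ \emph{admissible} if $u=\theta^{(m)}$, where $\theta,v\in C_c^\infty(\R)$ are real and the support of $\theta$ lies strictly to the left of that of $v$. For a continuous function $F$ on $\{x<y\}$, write
\[
F[u,v]=\iint F(x,y)u'(x)v'(y)\dd x\dd y .
\]
By separability, there is a sequence of admissible pairs $(u^j,v^j)$ such that if $F[u^j,v^j]=0$ for all $j$, then $F[u,v]=0$ for all admissible pairs. Letting $v'$ tend to a difference of two point masses, we see that in this case
\begin{equation}\label{eq:null}
F(\cdot,y_1)-F(\cdot,y_2)\text{ is a polynomial on }(-\infty,y_1)\text{ whenever }y_1<y_2 .
\end{equation}

\emph{The first estimate.} If $u=\theta^{(m)}$, then $|\nabla\mathcal Hu(\zeta)|\le C_\theta(1+|\zeta|)^{-m-2}$. By \eqref{eq:peak}, the extension of Lemma~\ref{lem:ext} satisfies
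\[
|\mu(\zeta)|\le C\beta(I)(1+|\zeta|)^{N+\eta}(\im\zeta)^{-\eta}.
\]
The product of these bounds is in $L^2(\HH)$, since $2\eta<1$ and $N<m$. So \eqref{eq:toeplitz} gives $\|Au\|\le C_\theta\beta(I)$ for every admissible pair.

\emph{The second estimate.} We show that an initial segment of the sequence $(u^j,v^j)$ can serve as $\mathcal T$. If not, then by \eqref{eq:kernel} there are maps $h_k$, each with a $K$-quasiconformal extension and a normalized peak of height $\eps_k=\beta(I)$, such that
\begin{equation}\label{eq:contra}
(\log\Delta h_k)[u^j,v^j]=o(\eps_k)\quad\text{as }k\to\infty,\text{ for every }j .
\end{equation}
Passing to a subsequence, we may assume that $h_k$ converges locally uniformly to a homeomorphism $h_\infty$ of $\R$, and that $\eps_k\to\eps_\infty<\infty$.

Suppose first that $\eps_\infty>0$. Then $h_\infty$ is not affine, and $F=\log\Delta h_\infty$ satisfies \eqref{eq:null}. The difference in \eqref{eq:null} tends to $0$ as $x\to-\infty$, because $h_\infty(x)\to-\infty$. So it vanishes. Thus any three points of the graph of $h_\infty$ are collinear, a contradiction.

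Suppose next that $\eps_\infty=0$. Write $h_k=P_k+\eps_kr_k$ and $\tau_k=\eps_k^{1/N}$ as in Lemma~\ref{lem:small}. Since $N<m$, we have $\tau_k^m=o(\eps_k)$. On each bounded interval the $r_k$ are bounded, by (b). By (c), they are uniformly close to piecewise polynomials on a fixed fine partition. Hence they form a totally bounded family, and we may assume that $r_k\to r$ locally uniformly. The limit is continuous and satisfies
\begin{equation}\label{eq:growth}
|r(x)|\le C(1+|x|)^{N+1}.
\end{equation}

By (a), the number $b_1(I)$ for $h_k$ is $O(\tau_k+\eps_k)$. If $m\ge2$, then $b_1(I)^m=o(\eps_k)$, and so $b_m(I)=\eps_k$ for large $k$. If $m=1$, this equality holds by definition. Therefore $r_k$ has uniform distance $1$ from $\mathcal P_m$ on $3I$ for large $k$, and so does $r$.

Again by (a), $\Delta P_k(x,y)=G_k(\tau_kx,\tau_ky)$ for polynomials $G_k$ of bounded degree with bounded coefficients. We have $G_k(0,0)\to1$, because $P_k(1)-P_k(0)\to1$. So on bounded sets, $\Delta P_k\to1$ and $\partial_x^m\log\Delta P_k=O(\tau_k^m)$. Integrating by parts,
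\[
(\log\Delta P_k)[u^j,v^j]=O(\tau_k^m)=o(\eps_k).
\]
On compact subsets of $\{x<y\}$,
\[
\log\Delta h_k=\log(\Delta P_k+\eps_k\Delta r_k)=\log\Delta P_k+\eps_k\Delta r+o(\eps_k).
\]
Now \eqref{eq:contra} shows that $F=\Delta r$ satisfies \eqref{eq:null}. The function
\[
(x-y_1)(x-y_2)\big(\Delta r(x,y_1)-\Delta r(x,y_2)\big)
\]
differs from $(y_1-y_2)r(x)$ by an affine function of $x$. So $r$ is a polynomial on every half-line $(-\infty,y_1)$, and hence on $\R$. By \eqref{eq:growth} and $N<m$, we get $r\in\mathcal P_m$. This contradicts the previous paragraph.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
There is $c\in(0,1)$ such that $s_{\lceil cn\rceil}(A)\ge c\,\xi_n^*$ for all $n$. Consequently $\Sigma_n^p(\beta)\le C\,\Sigma_n^p(A)$.
\end{proposition}
\begin{proof}
We first note that for $v\in C_c^\infty(\R)$,
\begin{equation}\label{eq:bessel}
\Big\|\sum_It_Iv_I\Big\|^2\le C_v\sum_I|t_I|^2 .
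\end{equation}
To see this, let $w_j$ be the part of the sum with $|I|=2^{-j}$, and let $a_j$ be the $\ell^2$ norm of its coefficients. Bounded overlap gives $\|w_j\|_{L^2}\lesssim2^{-j/2}a_j$ and $\|w_j'\|_{L^2}\lesssim2^{j/2}a_j$. By Plancherel's theorem, for $j\le k$,
\[
|\langle w_j,w_k\rangle|\lesssim\|w_j'\|_{L^2}\|w_k\|_{L^2}\lesssim2^{-(k-j)/2}a_ja_k .
\]
Summing gives \eqref{eq:bessel}.

Let $0<\lambda<\xi_n^*$, and choose a set $\mathcal F$ of $n$ peaks with $\beta(I)>\lambda$. For each $I\in\mathcal F$, let $u_I,v_I$ be the rescaled pair given by Lemma~\ref{lem:test}. Define $\mathcal U,\mathcal V:\ell^2(\mathcal F)\to\dot H^{1/2}(\R)$ by
\[
\mathcal Ue_I=u_I/\beta(I),\qquad\mathcal Ve_I=v_I .
\]
Since $\mathcal T$ is finite, \eqref{eq:bessel} gives $\|\mathcal U\|\le C/\lambda$ and $\|\mathcal V\|\le C$.

Consider the $n\times n$ matrix $B=\mathcal V^*A\,\mathcal U$. By Lemma~\ref{lem:test}, its diagonal entries have modulus at least some $c_1>0$, and its columns have norm at most some $C_1$. Thus $\|B\|_{S_1}\ge c_1n$ and $\|B\|_{S_2}\le C_1\sqrt n$. By Cauchy--Schwarz, for every $k\le n$,
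\[
c_1n\le\sum_js_j(B)\le C_1\sqrt{(k-1)n}+n\,s_k(B).
\]
For $k=\lceil c_1^2n/(4C_1^2)\rceil$ this yields $c_1/2\le s_k(B)\le Cs_k(A)/\lambda$, which proves the first claim. Each index occurs a bounded number of times in the sequence $(\lceil cj\rceil)_{j\ge1}$. So $\Sigma_n^p(\xi)\le C\,\Sigma_n^p(A)$, and Lemma~\ref{lem:peaks} completes the proof.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:ideal}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the extension of Lemma~\ref{lem:ext}. By Proposition~\ref{prop:upper}, Lemma~\ref{lem:ext} and Proposition~\ref{prop:lower}, in this order,
\[
\Sigma_n^p(A)\lesssim\Sigma_n^p((\mu_I)_I)\lesssim\Sigma_n^p(\beta_m)\lesssim\Sigma_n^p(A).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
Each of the three conditions implies $\vp\in\QS$. For (iii) this is clear, and for (i) it is Theorem~\ref{thm:bounded}. If (ii) holds, then $b_1\le C$. The best affine approximation to $h$ on $3I$ then varies by at most $(1+2C)|h(I)|$ over $I$, so $|h(3I)|\le(3+8C)|h(I)|$. Hence adjacent dyadic intervals of equal length have comparable images. Any two adjacent intervals of length $t$ each contain a dyadic interval of length in $(t/4,t/2]$, and are covered by boundedly many consecutive intervals of that generation. So $h$ is quasisymmetric.

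Now choose $p$ with $\iota(E)<1/p<m$. Theorem~\ref{thm:main} and Lemma~\ref{lem:boyd} give (i)$\Leftrightarrow$(ii)$\Rightarrow$(iii). Proposition~\ref{prop:upper} and Lemma~\ref{lem:boyd} give (iii)$\Rightarrow$(i).
\end{proof}

\section{Besov and H\"older classes}\label{sec:smooth}

\subsection{Dilatation and boundary smoothness}
We return to the disk, which is tiled by the sets $Q=T(Q_I)$. If $d_Q$ is the diameter of $Q$, then $1-|z|\asymp d_Q$ on $Q$ and $Q$ has area $\asymp d_Q^2$. Let $Q^*$ be the image of $Q$ under $z\mapsto z^*=1/\bar z$. For a continuous $H:\Sc\to\C$ and $m\ge1$, put
\[
a_Q=\sup_{z\in Q}\,(1-|z|)^m\big(|H_+^{(m+1)}(z)|+|H_-^{(m+1)}(\bar z)|\big).
\]
For $p\le1$ and $m>1/p$, the sub-mean value inequality gives
\begin{equation}\label{eq:a}
a\in\ell^p\iff H_\pm'\in B_p\iff H\in C^1\text{ and }\dot H\in B_p .
\end{equation}
The next two lemmas use Dyn'kin's method of pseudoanalytic extension \cite{Dyn}.

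\begin{lemma}\label{lem:dynkin}
Let $H$ be a positively oriented homeomorphism of $\Sc$ onto a Jordan curve $\gamma$. Suppose that $H_\pm'$ are continuous on $\overline\D$, that $\dot H$ has no zeros, and that $a$ belongs to a symmetric space $E$. Then the welding $\vp$ of $\gamma$ satisfies $\OO_\vp\in S_E$. If $\gamma=\Sc$, then $\OO_H\in S_E$.
\end{lemma}
\begin{proof}
Extend each of $F=H_\pm$ to $|z|>1$ by
\[
\tilde F(z)=\sum_{j=0}^m\frac{F^{(j)}(z^*)}{j!}(z-z^*)^j,\quad\text{so that}\quad
\bar\partial\tilde F=\frac{F^{(m+1)}(z^*)}{m!}(z-z^*)^m\,\bar\partial z^* .
\]
As $F'$ is uniformly continuous, $(1-|z|)^{j-1}F^{(j)}(z)\to0$ as $|z|\to1$, for $j\ge2$. Thus $\tilde H(z)=\tilde H_+(z)+\tilde H_-(1/z)$ is a $C^1$ extension of $H$ to a neighborhood of $\Sc$. On $\Sc$ we have $\bar\partial\tilde H=0$ and $|\partial\tilde H|=|\dot H|>0$. So $\tilde H$ is a quasiconformal diffeomorphism of a thin annulus, with Beltrami coefficient $O(a_Q)$ on $Q\cup Q^*$.

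The restriction of a quasiconformal map to a compact subset of its domain extends quasiconformally to the sphere \cite[Theorem~II.8.1]{LV}. We obtain a global extension of $H$ satisfying the same bound for all but finitely many $Q$. Consequently $\psi_1=f^{-1}\circ H$ and, after reflection, $\psi_2=g^{-1}\circ H$ satisfy condition (iii) of Theorem~\ref{thm:ideal}. So does $H$ itself if $\gamma=\Sc$. Since $\psi_2=\vp\circ\psi_1$, the claim about $\vp$ follows from \eqref{eq:comp}.
\end{proof}

\begin{lemma}\label{lem:converse}
Let $\Psi$ be a quasiconformal map of the sphere that is finite on $\Sc$, and let $H=\Psi|_{\Sc}$. Let $\nu_Q$ be the $L^\infty$ norm of its Beltrami coefficient on $Q\cup Q^*$.
\begin{enumerate}
\item[(a)] If $\nu\in\ell^1$, then $H$ is bi-Lipschitz.
\item[(b)] If $H$ is Lipschitz, $p\le1$ and $m>1/p$, then $\Sigma_n^p(a)\le C(1+\Sigma_n^p(\nu))$ with $C$ independent of $n$.
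\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is the classical Teichm\"uller--Wittich argument; compare \cite{AB}. Fix a small $r_0$, and let $x,y\in\Sc$ with $r=|x-y|<r_0$. The ring $W=\{r<|z-x|<r_0\}$ has modulus $\ell=\log(r_0/r)$. With $K_\Psi$ the pointwise dilatation, put
\[
X=\frac1{2\pi}\int_W\frac{K_\Psi(z)-1}{|z-x|^2}\dd^2z\le C\sum_Q\nu_Q .
\]
Use the metric $|\mathrm dz|/|z-x|$ for the curves that separate the two boundary components of $W$, and for those that join them. This shows that the modulus of $\Psi(W)$ is at most $\ell+X$ and at least $\ell^2/(\ell+X)\ge\ell-X$. Since $\Psi$ is quasisymmetric near $\Sc$, that modulus also equals $-\log|H(x)-H(y)|+O(1)$. This proves (a).

For (b), quasisymmetry and the Lipschitz bound show that $\Psi(Q)$ and $\Psi(Q^*)$ have diameter $O(d_Q)$ for tiles near $\Sc$. By Cauchy--Schwarz and the area formula,
\[
\int_{Q\cup Q^*}|\bar\partial\Psi|\le C\nu_Qd_Q^2 .
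\]
Let $\chi$ be a smooth cutoff supported in a thin annulus and equal to $1$ near $\Sc$. By Stokes' theorem, for $z\in\D$,
\[
H_+(z)=-\frac1\pi\int_{\D^*}\frac{\bar\partial(\chi\Psi)(\zeta)}{\zeta-z}\dd^2\zeta .
\]
Up to an additive constant, $H_-$ is given by the same formula with $\Psi(1/\zeta)$ in place of $\Psi(\zeta)$. Differentiating $m+1$ times, we find for each tile $R$ that
\[
a_R\le Cd_R^m+C\sum_Q\kappa(R,Q)\nu_Q,\qquad
\kappa(R,Q)=\frac{d_R^m\,d_Q^2}{(d_R+d_Q+\dist(R,Q))^{m+2}} .
\]
Comparison with an integral gives $\sup_R\sum_Q\kappa(R,Q)<\infty$. Since $mp>1$, the count used for \eqref{eq:sum} gives $\sup_Q\sum_R\kappa(R,Q)^p<\infty$ and $\sum_Rd_R^{mp}<\infty$. As $p\le1$,
\[
a_R^p\lesssim d_R^{mp}+(\nu_n^*)^p+\sum_{Q:\,\nu_Q>\nu_n^*}\kappa(R,Q)^p\nu_Q^p .
\]
Summing over any $n$ tiles $R$ proves (b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:schatten}}
Let $p>1$. Each of (i)--(iii) implies $\vp\in\QS$: for (i) this is Theorem~\ref{thm:bounded}, and for the other two it is well known. Within $\QS$, the equivalence of (i) and (ii) is \cite[Theorem~1.5]{FVW}. Jones \cite{Jon} showed that the classical Grunsky operator of a quasicircle is in $S_p$ exactly when $\log f'\in B_p$. By \eqref{eq:delta}, this is the equivalence of (i) and (iii).

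Now let $p\le1$, and fix $m>1/p$.

\emph{(i) implies (ii) and (iii).} By Theorem~\ref{thm:ideal}, $\vp$ has an extension $\Phi$ with $(\mu_I)\in\ell^p\subset\ell^1$. Extend $\Phi$ to the sphere by reflection, and put
\begin{equation}\label{eq:Psi}
\Psi=f\text{ on }\overline\D,\qquad\Psi=g\circ\Phi\text{ on }\D^* .
\end{equation}
Both $\Phi$ and $\Psi$ are quasiconformal, with $\nu\in\ell^p$. By Lemma~\ref{lem:converse} and \eqref{eq:a}, the maps $\vp$ and $f|_{\Sc}$ are bi-Lipschitz and $C^1$, with derivatives in $B_p$. By Lemma~\ref{lem:algebra}, $\log|\vp'|$ and $\log|f'|$ are in $B_p$ on $\Sc$. Finally, $\log f'$ equals $2(\log|f'|)_+$ up to a constant.

\emph{(iii) implies (iv), and (iv) implies (i).} For the first, parametrize the curve by $f$ and apply Lemma~\ref{lem:algebra} to $f'=e^{\log f'}$. The second follows from \eqref{eq:a} and Lemma~\ref{lem:dynkin}.

\emph{(ii) implies (i).} Write $\vp(e^{it})=e^{i\vartheta(t)}$. By Lemma~\ref{lem:algebra}, $\vartheta'=e^{\log|\vp'|}$ is in $B_p$, and it is continuous and positive. Then $\vartheta(t)-t$ is in $B_p$ as well. By the same lemma, so are $\vp$ and $\dot\vp=i\vartheta'\vp$. Now apply \eqref{eq:a} and Lemma~\ref{lem:dynkin} with $H=\vp$.\qed

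\subsection{Proof of Corollary~\ref{cor:holder}}
Let $H$ be a positively oriented regular $C^{k,\alpha}$ parametrization, and take $m=k+1$. In the Cauchy integral for $H_\pm^{(m+1)}(z)$, subtract from the density its Taylor polynomial of degree $k$ at the point of $\Sc$ nearest to $z$. This gives
\[
|H_\pm^{(m+1)}(z)|\lesssim(1-|z|)^{q-m}.
\]
So $H_\pm'$ are continuous on $\overline\D$, and $a_Q\lesssim d_Q^q$. There are $O(1/t)$ tiles with $d_Q>t$, so $a_n^*=O(n^{-q})$. Lemma~\ref{lem:dynkin} with $E=\ell^{1/q,\infty}$, together with \eqref{eq:delta}, gives $\delta_n=O(n^{-q})$.

For $\alpha<1$, define $f$ by $f(0)=0$ and
\[
f'(z)=1+c\sum_{j\ge1}2^{-jq}z^{2^j},
\]
with $c>0$ so small that $|f'-1|\le1/2$. Then $f$ is bi-Lipschitz on $\overline\D$. By the classical estimate for lacunary series, $H=f|_{\Sc}$ is a regular $C^{k,\alpha}$ parametrization.

On the circle $|z|=1-2^{-j}$, the function $(1-|z|)^m|f^{(m+1)}(z)|$ is $O(2^{-jq})$. For large $j$ its mean is $\gtrsim2^{-jq}$, as one sees from the coefficient of $z^{2^j-m}$ in $f^{(m+1)}$. So it is $\gtrsim2^{-jq}$ on a fixed proportion of the circle, and hence somewhere in each of $\gtrsim2^j$ tiles. Therefore $a_n^*\gtrsim n^{-q}$.

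Choose $p$ with $k<1/p<m$, so that $p<1$ and $qp<1$. Apply Lemma~\ref{lem:converse}(b) to \eqref{eq:Psi}, where $\Phi$ is the extension in Theorem~\ref{thm:main}. With \eqref{eq:main} and \eqref{eq:delta}, this gives
\[
n^{1-qp}\lesssim\Sigma_n^p(a)\lesssim1+\sum_{j\le n}\delta_j^p .
\]
Replace $n$ by $ln$, where $l$ is an integer, and use the upper bound $\delta_j=O(j^{-q})$ for $j\le n$. We get
\[
(ln)^{1-qp}\le Cn^{1-qp}+Cln\,\delta_n^p ,
\]
with $C$ independent of $l$ and $n$. Fixing $l$ with $l^{1-qp}\ge2C$ yields $\delta_n\gtrsim n^{-q}$.\qed

\end{document}
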